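\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{fact}[theo]{Fact}
\newtheorem*{theon}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
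\newcommand{\La}{\Lambda}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Endo-classes for $\GL_m(D)$ by restriction of scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a nonarchimedean local field. Broussous, S\'echerre and
Stevens proved that intertwining of simple characters of the inner forms
of $\GL_n(F)$ is preserved by transfer, and that it implies conjugacy
when the embedding types coincide. We give a short proof of these results
in their original generality. It rests on the fact that an element of
$\GL_D(V)$ intertwines two simple characters if and only if it
intertwines their transfers to $\GL_F(V)$.
\end{abstract}

\maketitle
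\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $F$ be a nonarchimedean local field. The simple characters of
Bushnell and Kutzko \cite{BK} are the first step in the construction of
the cuspidal representations of $\GL_n(F)$, and Bushnell and Henniart
\cite{BH1} grouped them, for all $n$ at once, into \emph{endo-classes}.
Simple characters also exist for the inner forms $\GL_m(D)$
\cite{Se,SS}. Endo-classes were extended to these groups by Broussous,
S\'echerre and Stevens \cite{BSS}, and have since been used to describe
the Jacquet--Langlands correspondence \cite{Do}.

\medskip

A simple character is built from an element $\beta$ generating a finite
extension of $F$ and from a lattice sequence $\La$ normalized by this
extension. It can be \emph{transferred} to any other central simple
algebra and lattice sequence in which $\beta$ is realized. The family of
all its transfers is a \emph{ps-character}. Two ps-characters of the same
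degree and level are \emph{endo-equivalent} if they intertwine in at
least one algebra. The main theorem of \cite{BSS} reads as follows.

\begin{theon}[see Theorems \ref{main}, \ref{pres} and \ref{iic}]
Any two realizations of endo-equivalent ps-characters on a lattice
sequence $\La$ intertwine. If they have the same level and the same
embedding type, then an element of the normalizer of $\La$ conjugates
one to the other, and also conjugates the maximal unramified
subextensions of the two underlying fields.
\end{theon}

The proof in \cite{BSS} has several stages. The realizations are first
made sound, with Fr\"ohlich invariant $1$, so that the conjugacy theorem
of Grabitz \cite{Gr} applies. An induction on the groups $H^j$ then shows
that equality of simple characters survives direct sums. An interior
lifting and a base change are constructed and shown to commute with
transfer. They lead to the split case \cite{BK,BH1}, from which one
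returns by Galois cohomology. Skodlerack \cite{Sk}, building on
\cite{BSS}, has extended the theory to semisimple characters.

\medskip

The proof given here uses the split case and the basic properties of
simple characters from \cite{Se,SS}. It does not use Grabitz's results,
sound strata, Fr\"ohlich invariants, or a theory of lifting. These are
replaced by the following statement.

\begin{theon}[see Theorem \ref{res}]
An element of $\GL_D(V)$ intertwines two simple characters attached to
$\La$ if and only if it intertwines their transfers to $\GL_F(V)$.
\end{theon}

One cannot prove this by restricting characters from $\GL_F(V)$ to
$\GL_D(V)$. The transfer of $\theta$ restricts to $\theta^d$, where $d$
is the reduced degree of $D$, and this loses information when the
residual characteristic divides $d$. Instead, write $A=\End_D(V)$ and
$\End_F(V)=A\otimes D^{\rm op}$, and restrict to $A\otimes L$, where $L$
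is a maximal unramified subfield of $D$. Nothing is lost, because
$A\otimes L$ is the centralizer of a finite group of order prime to the
residual characteristic. Moreover, this restriction is unchanged if
$D^{\rm op}$ is replaced by the matrix algebra $\End_F(L)$, and for a
matrix algebra the question is elementary. The same argument allows us to
tensor with $D$, which gives the converse.

\medskip

The rest of the proof goes as follows. By the theorem above, two
endo-equivalent ps-characters are endo-equivalent in the sense of
\cite{BH1}, so they have a common realization in a split algebra. By
taking direct sums and tensoring with $D$, we get a common realization in
a large algebra, of which any prescribed realization of the first
ps-character is a corner. We lift the idempotent defining this corner to
the centralizer of the second field, and obtain the following.

\begin{theon}[see Theorem \ref{common}]
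If two ps-characters are endo-equivalent, then every realization of the
first is also a realization of the second.
\end{theon}

The main theorem then reduces to comparing two embeddings of a single
field.

\medskip

Several ingredients come from earlier work. Proposition \ref{sum} and the
operation $\La\mapsto\La^\dagger$ are essentially in \cite[\S2]{BSS}.
Propositions \ref{rigid} and \ref{SN} are Theorem 4.16 and Proposition
3.3 of \cite{BSS}; the first gets a new proof, the second a variant of
the original one. All three propositions are proved in full below. The
character computed in Proposition \ref{indep} is the base change of
\cite{BH1} and \cite[\S7]{BSS}, and the computation is close to that of
\cite[\S6]{BSS}. For strata, passing to $\End_F(V)$ is a standard device
\cite{BG,Se,Sk}. Coprime actions on simple characters appear in
\cite{St,BH3}, conjugation of the tame parts of the underlying fields in
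\cite{BH3}, and lifting of idempotents in the matching theorem of
\cite{SkS}. The last step in the proof of Theorem \ref{pres} is as in
\cite[\S5]{BH2}. We have not seen Theorem \ref{res}, or this route to the
main theorem, elsewhere.

\section*{Notation}

The residual characteristic of $F$ is $p$. For a field or division
algebra $E$ of finite dimension over $F$, we write $\Oo_E$ for its
valuation ring and $\fp_E$ for the maximal ideal. If $E$ is a field,
$\mu_E$ is the group of its roots of unity of order prime to $p$, so that
$F(\mu_E)$ is the maximal unramified subextension of $E/F$. Tensor
products are over $F$ for vector spaces and over $\Oo_F$ for lattices.

Two characters of subgroups of a group $G$ \emph{agree} if they coincide
on the intersection of their domains. For $g\in G$ we put
$\theta^g(x)=\theta(gxg^{-1})$. The set of $g\in G$ such that
$\theta_1^g$ agrees with $\theta_2$ is denoted $I(\theta_1,\theta_2)$.
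Its elements are said to \emph{intertwine} $\theta_1$ and $\theta_2$.

\section{Statement of the main results}

In this section we fix the language, state the theorems, and list the
results that we take from the literature.

\subsection{}
Let $A=\End_D(V)$, where $D$ is a central division algebra over $F$ of
reduced degree $d$ and $V$ is a right $D$-vector space of finite
dimension. A \emph{lattice sequence} is a decreasing sequence
$\La=(\La_k)_{k\in\ZZ}$ of $\Oo_D$-lattices in $V$ with
$\La_{k+r}=\La_k\fp_D$ for some $r\ge1$. Its period is $r$ over $\Oo_D$
and $rd$ over $\Oo_F$. It is \emph{strict} if it is strictly decreasing.
For integers $a\ge1$ and $b$, we write $a\La+b$ for the sequence
$k\mapsto\La_{\lceil(k-b)/a\rceil}$. We set
\[
\fP_k(\La)=\{x\in A\mid x\La_j\subseteq\La_{j+k}\text{ for all }j\},
\qquad \fA(\La)=\fP_0(\La),
\]
and $U(\La)=\fA(\La)^\times$, $U_1(\La)=1+\fP_1(\La)$. The group of
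$g\in A^\times$ taking $\La$ to a translate of itself is $\fK(\La)$. For
a subfield $E\supseteq F$ of $A$, the sequence $\La$ is \emph{$E$-pure}
if $E^\times\subseteq\fK(\La)$. On the $F$-vector space $E$ itself we
have the $E$-pure sequence $\La(E):k\mapsto\fp_E^k$.

In a \emph{simple stratum} $[\La,n,m,\beta]$, the algebra $E=F[\beta]$ is
a field, $\La$ is $E$-pure, $\beta\La_k=\La_{k-n}$, and $0\le m<q$. Here
$q=-k_0(\beta,\La)\le n$, and $k_0$ is the critical exponent
\cite[\S1]{SS}. If $e_\beta(\La)$ is the period of $\La$ over $\Oo_E$ and
$k_F(\beta)=k_0(\beta,\La(E))$, then \cite[Proposition 2.25]{Se} gives
\begin{equation}\label{k0}
k_0(\beta,\La)=e_\beta(\La)k_F(\beta).
\end{equation}
We write $B$ for the centralizer of $E$ in $A$, and
$\fB=B\cap\fA(\La)$. Fix a character $\psi$ of $F$ trivial on $\fp_F$ but
not on $\Oo_F$. The stratum then defines a pro-$p$ group
$H^{m+1}(\beta,\La)=1+\fH^{m+1}(\beta,\La)$ and a finite set
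$\Cc(\La,m,\beta)$ of characters of this group, the \emph{simple
characters} \cite[\S2]{SS}.

\subsection{}
A \emph{simple pair} $(k,\beta)$ consists of a non-zero element $\beta$
algebraic over $F$ and an integer $0\le k<-k_F(\beta)$. A
\emph{realization} of it in $A$ is a simple stratum
$[\La,n,m,\ph(\beta)]$, where $\ph:F(\beta)\to A$ is an $F$-embedding and
$\lfloor m/e_{\ph(\beta)}(\La)\rfloor=k$. The sets of simple characters
of the various realizations are related by a transitive system of
bijections, the \emph{transfer} maps \cite[Th\'eor\`eme 3.53]{Se},
\cite[\S2]{SS}.\footnote{The existence of these maps is presupposed by
the statements to be proved, and we take it as known. One step in their
construction in \cite{Se} is completed by the remark at the end of
\cite[\S2.6]{BSS}. We rely on \cite{BSS} for nothing else.}
A \emph{ps-character} $(\Theta,k,\beta)$ assigns to each realization a
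simple character $\Theta(\La,m,\ph)$, compatibly with transfer. Every
simple character belongs to a ps-character.

These constructions depend only on $\ph$ and on the algebra $A$ with its
filtration $\fP_k(\La)$, and they respect isomorphisms of such data. In
particular
$\Theta(\La,m,\ph)^g=\Theta(g^{-1}\La,m,g^{-1}\ph g)$ for
$g\in A^\times$. When $A$ is split and $\La$ is strict, they are the
constructions of \cite{BK,BH1}.

\begin{defi}\label{endo}
Two ps-characters $(\Theta_i,k_i,\beta_i)$, $i=1,2$, are
\emph{endo-equivalent}, written $\Theta_1\approx\Theta_2$, if $k_1=k_2$,
if $[F(\beta_1):F]=[F(\beta_2):F]$, and if for some $A$ and $\La$ there
are realizations $[\La,n_i,m_i,\ph_i(\beta_i)]$ such that the characters
$\Theta_i(\La,m_i,\ph_i)$ intertwine in $A^\times$.
\end{defi}

For a finite extension $E/F$, let $E^\diamond$ be its largest unramified
subextension of degree dividing $d$. Two subfields of $A$ for which $\La$
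is pure have the \emph{same embedding type} if their subfields
$E^\diamond$ are conjugate under $\fK(\La)$. The same term is used for
the strata generating them.

\subsection{}
We write $E_i=F(\beta_i)$, and $K_i$ for the maximal unramified
subextension of $E_i/F$. The next three statements are Theorems 1.13,
1.11 and 1.12 of \cite{BSS}.

\begin{theo}\label{main}
Let $(\Theta_i,k,\beta_i)$, $i=1,2$, be endo-equivalent ps-characters.
Let $[\La,n,m,\ph_i(\beta_i)]$ be realizations in $A$ with the same
embedding type, and put $\theta_i=\Theta_i(\La,m,\ph_i)$. There is
$u\in\fK(\La)$ such that:
\begin{enumerate}
\item $\ph_1(K_1)=u\ph_2(K_2)u^{-1}$;
\item $\Cc(\La,m,\ph_1(\beta_1))=\Cc(\La,m,u\ph_2(\beta_2)u^{-1})$;
\item $H^{m+1}(\ph_2(\beta_2),\La)=u^{-1}H^{m+1}(\ph_1(\beta_1),\La)u$
and $\theta_2=\theta_1^u$.
\end{enumerate}
\end{theo}

\begin{theo}\label{pres}
Let $(\Theta_i,k,\beta_i)$, $i=1,2$, be endo-equivalent ps-characters.
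For any realizations $[\La,n_i,m_i,\ph_i(\beta_i)]$ in $A$, the
characters $\Theta_i(\La,m_i,\ph_i)$ intertwine in $A^\times$.
\end{theo}

\begin{theo}\label{iic}
Let $[\La,n,m,\beta_i]$, $i=1,2$, be simple strata in $A$ with the same
embedding type, and let $\theta_i\in\Cc(\La,m,\beta_i)$ intertwine in
$A^\times$. Then the conclusions of Theorem \ref{main} hold, with $\ph_i$
the inclusion of $E_i$ in $A$.
\end{theo}

We will deduce them from the following result, which has no hypothesis on
embedding types.

\begin{theo}\label{common}
Let $(\Theta_i,k,\beta_i)$, $i=1,2$, be endo-equivalent ps-characters,
and let $[\La,n,m,\ph_1(\beta_1)]$ be a realization of $(k,\beta_1)$ in
$A$. There is a realization $[\La,n,m,\ph(\beta_2)]$ of $(k,\beta_2)$ in
$A$ such that $\ph(K_2)=\ph_1(K_1)$ and
\[
\Theta_2(\La,m,\ph)=\Theta_1(\La,m,\ph_1),\qquad
\Cc(\La,m,\ph(\beta_2))=\Cc(\La,m,\ph_1(\beta_1)).
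\]
\end{theo}

\subsection{}
We need five facts about simple characters in a general algebra $A$. Each
concerns a single simple stratum $[\La,n,m,\beta]$, a character
$\theta\in\Cc(\La,m,\beta)$, and its transfers.

\begin{fact}[{\cite[\S3]{Se}, \cite[\S2]{SS}}]\label{Fgroups}
One has $\fH^j(\beta,\La)=\fH(\beta,\La)\cap\fP_j(\La)$, where
\[
\fH(\beta,\La)=
\begin{cases}
\fB+\fP_{\lfloor n/2\rfloor+1}(\La)&\text{if }q=n,\\
\fB+\fH^{\lfloor q/2\rfloor+1}(\gamma,\La)&\text{if }q<n.
\end{cases}
\]
In the second case $[\La,n,q,\gamma]$ is any simple stratum with
$\beta-\gamma\in\fP_{-q}(\La)$, and such strata exist. The lattices
$\fH^j(\beta,\La)$ are $\fB$-bimodules closed under multiplication. The
group $\fB^\times$ normalizes $\theta$.
\end{fact}

\begin{fact}[{\cite[Th\'eor\`eme 2.13]{SS}}]\label{Fagree}
If $[\La',n',m',\beta]$ realizes the same simple pair in the same algebra
$A$, with the same embedding of $E$, then $\theta$ agrees with its
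transfer to $\Cc(\La',m',\beta)$.
\end{fact}

\begin{fact}[{\cite[Th\'eor\`eme 2.17]{SS}}]\label{Fcorner}
Let $\ee^1,\dots,\ee^l$ be non-zero orthogonal idempotents of $\fB$ with
sum $1$, and put $\fH=\fH^{m+1}(\beta,\La)$. Then
$[\ee^j\La,n,m,\ee^j\beta]$ realizes the same simple pair in
$\ee^jA\ee^j$, and $\fH^{m+1}(\ee^j\beta,\ee^j\La)=\ee^j\fH\ee^j$. The
restriction of $\theta$ to $1+\ee^j\fH\ee^j$ is the transfer of $\theta$.
Its restriction to $1+\ee^h\fH\ee^j$ is trivial for $h\ne j$.
\end{fact}

\begin{fact}[{\cite[Th\'eor\`eme 2.23]{SS}}]\label{Fint}
One has $I(\theta,\theta)=(1+\fm)B^\times(1+\fm)$, where the lattice
$\fm\subseteq\fP_1(\La)$ is a $\fB$-bimodule closed under multiplication.
\end{fact}

In the notation of \cite{SS}, the group $1+\fm$ is
$\Omega_{q-m}(\beta,\La)$.

The last fact is the way in which transfer between different division
algebras is defined. Suppose that $\La$ is strict. Let $L/F$ be a finite
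unramified extension splitting $A$, and extend $\psi$ to a character of
$L$ trivial on $\fp_L$. The algebra $\ol A=A\otimes L$ has a lattice
sequence $\ol\La$ with $\fP_k(\ol\La)=\fP_k(\La)\otimes\Oo_L$. Put
$\ol\fH=\fH^{m+1}(\beta,\La)\otimes\Oo_L$, and let $\one^j$ run over the
minimal idempotents of $E\otimes L$.

\begin{fact}[{\cite[\S\S2.2, 3.2, 3.3, notably 3.34 and 3.53]{Se}}]
\label{Ftransfer}
Each $[\one^j\ol\La,n,m,\one^j\beta]$ is a simple stratum over $L$ in
$\one^j\ol A\one^j$, with group $1+\one^j\ol\fH\one^j$. The character
$\theta$ extends to a (quasi-simple) character of $1+\ol\fH$ whose
restriction $\theta^j$ to each of these groups is simple. Fix such an
extension. Let $\theta'$ be the transfer of $\theta$ to any strict
realization in an algebra split by $L$. Then $\theta'$ extends in the
same way to a character whose restrictions $\theta'^j$ are the transfers
of the $\theta^j$.
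\end{fact}

\subsection{}
As in \cite{BSS}, we also use the two main theorems of the split case.

\begin{theo}[{\cite[3.3.17, 3.5.1, 3.5.8, 3.5.11]{BK}}]\label{BK}
Let $A$ be split and $\La$ strict. For $i=1,2$, let $[\La,n,m,\beta_i]$
be a simple stratum and $\theta_i\in\Cc(\La,m,\beta_i)$.
\begin{enumerate}
\item An element of $U(\La)$ which intertwines $\theta_1$ with itself
normalizes $\theta_1$.
\item If $\theta_1,\theta_2$ intertwine, they are conjugate under
$U(\La)$, and $E_1,E_2$ have the same ramification index and residue
degree over $F$.
\item If $\theta_1=\theta_2$, then
$\Cc(\La,m,\beta_1)=\Cc(\La,m,\beta_2)$.
\end{enumerate}
\end{theo}

\begin{theo}[{\cite[8.4, 8.7, 8.11]{BH1}}]\label{BH}
Suppose that $\Theta_1,\Theta_2$ satisfy Definition \ref{endo} with $A$
split and $\La$ strict. Then $E_1,E_2$ have the same ramification index
and residue degree over $F$, and $\beta_1,\beta_2$ have the same
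valuation. Moreover, any realizations of $\Theta_1,\Theta_2$ on a common
strict lattice sequence in a split algebra intertwine.
\end{theo}

\section{Intertwining and direct sums}

In this section and the next, $[\La,n_i,m_i,\beta_i]$, $i=1,2$, are simple
strata in $A$, and $\theta_i\in\Cc(\La,m_i,\beta_i)$. We write
$H_i=1+\fH_i$ for the domain of $\theta_i$. Likewise $H_i'=1+\fH'_i$ is
the domain of a transfer $\theta_i'$, and so on.

\subsection{}
Fix integers $a\ge1$ and $b_1,\dots,b_l$. Embed $A$ diagonally in
$A'=\End_D(V^l)$, and put
\[
\La'=(a\La+b_1)\oplus\dots\oplus(a\La+b_l).
\]
Choose $m_i'$ with $\lfloor m_i'/a\rfloor=m_i$, and let $\theta_i'$ be
the transfer of $\theta_i$ to $\Cc(\La',m_i',\beta_i)$.

\begin{prop}\label{sum}
One has $H_i'\cap A=H_i$ and
$I(\theta_1',\theta_2')\cap A^\times=I(\theta_1,\theta_2)$.
\end{prop}

\begin{proof}
Suppose first that $l=1$. Then
$\fP_j(\La')=\fP_{\lceil j/a\rceil}(\La)$, and critical exponents are
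multiplied by $a$. Since
\[
\lceil(m_i'+1)/a\rceil=m_i+1,\qquad
\lceil(\lfloor aq/2\rfloor+1)/a\rceil=\lfloor q/2\rfloor+1,
\]
the recursion in Fact \ref{Fgroups} gives $H_i'=H_i$. Then
$\theta_i'=\theta_i$ by Fact \ref{Fagree}.

In general, let $\ee^j$ be the projection on the $j$th copy of $V$. By
Fact \ref{Fcorner} and the case $l=1$, each diagonal block of $\fH_i'$ is
$\fH_i$. This gives the first assertion.

Let $g\in A^\times$ and $\fh=\fH_2'\cap g^{-1}\fH_1'g$. As $g$ commutes
with the $\ee^j$, the lattice $\fh$ is the direct sum of its blocks
$\ee^h\fh\ee^j$. It is closed under multiplication and topologically
nilpotent, so row and column operations show that $1+\fh$ is generated by
the groups $1+\ee^h\fh\ee^j$. For $h\ne j$, both $\theta_1'^g$ and
$\theta_2'$ are trivial on this group. For $h=j$, the group is
$H_2\cap g^{-1}H_1g$, and the two characters restrict to $\theta_1^g$ and
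$\theta_2$. The second assertion follows.
\end{proof}

\subsection{}
In particular, if $l$ is the period of $\La$ over $\Oo_F$, the
proposition applies to
\[
\La^\dagger=\La\oplus(\La+1)\oplus\dots\oplus(\La+l-1),
\]
which is a strict lattice sequence.

\section{Intertwining and change of division algebra}

In this section we show that intertwining is unaffected by passing from
$\End_D(V)$ to $\End_F(V)$. We use the following standard lemma twice.

\begin{lemm}\label{coprime}
Let a finite group $\mu$ of order prime to $p$ act on a pro-$p$ group
$N$. A $\mu$-invariant character $\chi$ of $N$ which is trivial on the
fixed points $N^\mu$ is trivial.
\end{lemm}

\begin{proof}
Under a coprime action, fixed points lift from quotients (see
\cite[Corollary 3.28]{Is}, and pass to the limit). So $N^\mu$ maps onto
$(N/\ker\chi)^\mu=N/\ker\chi$.
\end{proof}

\subsection{}\label{three}
Fix an unramified extension $L/F$ of degree $d$ in $D$, and a uniformizer
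$\varpi$ of $D$ which normalizes $L$ and satisfies $\varpi^d\in F$.
Conjugation by $\varpi$ generates $\Gamma=\Gal(L/F)$. We consider three
ways of passing from a pair $(A,\La)$ to a pair $(A',\La')$ with
$A'=A\otimes\Delta$.
\begin{enumerate}
\item[(a)] Here $A=\End_D(V)$ and $\Delta=D^{\rm op}$, so that
$A'=\End_F(V)$. The sequence $\La'$ is $\La$, regarded as a sequence of
$\Oo_F$-lattices.
\item[(b)] Here $A=\End_F(V)$ is split, $\La$ has period $rd$ for some
integer $r$, and $\Delta=D$. Thus $A'=\End_D(V\otimes D)$, and we put
\[
\La_k'=\sum_{j\in\ZZ}\La_{k-jr}\otimes\fp_D^j
=\bigoplus_{j=0}^{d-1}\La_{k-jr}\otimes\varpi^j\Oo_L .
\]
\item[(c)] Here $(A,\La)$ is as in (a) or (b), $\Delta=\End_F(L)$, and
$\La'=\La\otimes\Oo_L$. This is the direct sum of $d$ copies of $\La$.
\end{enumerate}
In each case, $L$ is a maximal subfield of $\Delta$ and splits both $A$
and $\Delta$. The sequence $\La'$ is normalized by $L^\times$ and by an
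element of $\Delta^\times$ inducing a generator of $\Gamma$. It has the
same period over $\Oo_F$ as $\La$, it is strict if $\La$ is, and
$\fP_k(\La')\cap A=\fP_k(\La)$.

By \eqref{k0}, a simple stratum $[\La,n,m,\beta]$ in $A$ therefore gives
a simple stratum $[\La',n,m,\beta]$ in $A'$ which realizes the same
simple pair. We write $\theta\mapsto\theta'$ for the transfer.

The subalgebra $A_L=A\otimes L$ of $A'$ is the centralizer of $\mu_L$.
The map
\[
\pi(x)=|\mu_L|^{-1}\sum_{\zeta\in\mu_L}\zeta x\zeta^{-1}
\]
is a projection of $A'$ onto $A_L$. It sends any $\Oo_F$-lattice
normalized by $\mu_L$ onto its intersection with $A_L$.

\begin{lemm}\label{lattices}
One has $\fP_k(\La')\cap A_L=\fP_k(\La)\otimes\Oo_L$ and
$\fH^j(\beta,\La')\cap A_L=\fH^j(\beta,\La)\otimes\Oo_L$.
\end{lemm}

\begin{proof}
The $\Oo_L$-lattice $\fP_k(\La')\cap A_L$ is stable under $\Gamma$. As
$L/F$ is unramified, it is generated by its fixed points, and these form
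$\fP_k(\La)$. This proves the first equality. Intersecting with
$B\otimes L$ gives $\fB'\cap A_L=\fB\otimes\Oo_L$, where $\fB'$ is the
centralizer of $\beta$ in $\fA(\La')$.

An element $\gamma\in A$ as in Fact \ref{Fgroups} serves for both $\La$
and $\La'$. With this choice, all the lattices in the recursion for
$\fH^j(\beta,\La')$ are normalized by $\mu_L$. For such lattices,
intersection with $A_L$ is given by $\pi$, so it commutes with sums. The
second equality follows by induction.
\end{proof}

\subsection{}
Let $\theta\in\Cc(\La,m,\beta)$. By Lemma \ref{lattices}, the group
\[
H_L=H^{m+1}(\beta,\La')\cap A_L=1+\fH^{m+1}(\beta,\La)\otimes\Oo_L
\]
does not depend on $\Delta$.

\begin{prop}\label{indep}
If $\La$ is strict, the restriction of $\theta'$ to $H_L$ does not depend
on $\Delta$. That is, it is the same in case {\rm(c)} as in case {\rm(a)}
or {\rm(b)}.
\end{prop}

\begin{proof}
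Take $\one^j$ and $\theta^j$ as in Fact \ref{Ftransfer}. We show that
\begin{equation}\label{formula}
\theta'(x)=\prod_{\sigma\in\Gamma}\prod_j
\theta^j\bigl(\one^j\sigma(x)\bigr)
\end{equation}
for every $x\in H_L$ commuting with $\mu_E$. The right side does not
involve $\Delta$. Since $\mu_E$ normalizes $H_L$ and $\theta'$, the
proposition will follow from Lemma \ref{coprime}, applied to the quotient
of the two restrictions.

We work in $\ol{A'}=A\otimes\Delta\otimes L$. For $\sigma\in\Gamma$, let
$\eps_\sigma$ be the minimal idempotent of
$\Oo_L\otimes\Oo_L\subseteq\Delta\otimes L$ such that
$(y\otimes1)\eps_\sigma=(1\otimes\sigma(y))\eps_\sigma$ for $y\in L$.
These are $d$ orthogonal idempotents in $\Delta\otimes L\simeq M_d(L)$,
so each has rank one. Hence
\[
\iota_\sigma:\ol A\to\eps_\sigma\ol{A'}\eps_\sigma,\qquad
a\otimes y\mapsto(a\otimes1\otimes y)\eps_\sigma,
\]
is an isomorphism of $L$-algebras. The elements of $\mu_L\otimes1$ act on
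$\eps_\sigma$ as scalars, so for $z\in A'$ we have
\[
\eps_\sigma(z\otimes1)\eps_\sigma=(\pi(z)\otimes1)\eps_\sigma
=\iota_\sigma\bigl(\sigma(\pi(z))\bigr).
\]
By Lemma \ref{lattices}, it follows that $\iota_\sigma$ takes
$\fP_k(\ol\La)$ onto $\eps_\sigma\fP_k(\ol{\La'})\eps_\sigma$.

By Fact \ref{Ftransfer}, the character $\theta'$ has an extension whose
restriction $\theta'^j$ to the corner defined by $\one^j$ is the transfer
of $\theta^j$. Apply Fact \ref{Fcorner} to $\theta'^j$, over the base
field $L$, with the idempotents $\iota_\sigma(\one^j)$,
$\sigma\in\Gamma$. It shows that $\iota_\sigma$ identifies $\theta^j$
with the restriction of $\theta'^j$ to the corner defined by
$\iota_\sigma(\one^j)$.

Now let $x\in H_L$ commute with $\mu_E$. Then so does each $\sigma(x)$.
The $\one^j$ lie in $F(\mu_E)\otimes L$, so they commute with each
$\sigma(x)$. Thus
$x\otimes1=\sum_{\sigma,j}\iota_\sigma(\one^j\sigma(x))$ is block
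diagonal for the idempotents $\iota_\sigma(\one^j)$. Evaluating the
extension of $\theta'$ block by block gives \eqref{formula}.
\end{proof}

\begin{prop}\label{up}
In cases {\rm(a)} and {\rm(b)}, one has
$I(\theta_1,\theta_2)\subseteq I(\theta_1',\theta_2')$.
\end{prop}

\begin{proof}
Both constructions commute with $\La\mapsto\La^\dagger$. By Proposition
\ref{sum}, applied to $\La$ and to $\La'$, we may assume that $\La$ is
strict.

Let $g\in I(\theta_1,\theta_2)$, and let $\chi$ be the character
$\theta_1'^g/\theta_2'$ of $N=H_2'\cap g^{-1}H_1'g$. The group $\mu_L$
lies in $U(\La')$ and commutes with $g$, $\beta_1$ and $\beta_2$. So it
normalizes $N$ and fixes $\chi$, and its fixed points in $N$ form
$N\cap A_L$. By Lemma \ref{lattices} and Proposition \ref{indep}, neither
$N\cap A_L$ nor the restriction of $\chi$ to it changes if we pass to
case (c). In that case $\chi$ is trivial, by Proposition \ref{sum}. Lemma
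\ref{coprime} now gives $\chi=1$.
\end{proof}

\subsection{}
Let $A=\End_D(V)$. Write $(\wt A,\wt\La)$ for the result of applying (a)
to $(A,\La)$, and $(A^\sharp,\La^\sharp)$ for the result of applying (b)
to $(\wt A,\wt\La)$. Thus
\[
A\subseteq\wt A=\End_F(V)\subseteq A^\sharp=\End_D(V\otimes D).
\]
The corresponding transfers of $\theta$ are written $\wt\theta$ and
$\theta^\sharp$.

\begin{lemm}\label{summand}
There is an idempotent $\ee\in\fA(\La^\sharp)$, commuting with $A$, such
that $x\mapsto x\ee$ is an isomorphism from $A$ to $\ee A^\sharp\ee$
taking $\fP_k(\La)$ onto $\fP_k(\ee\La^\sharp)$ for all $k$.
\end{lemm}

\begin{proof}
Let $(u_t)$ and $(u_t^*)$ be $\Oo_F$-bases of $\Oo_L$ which are dual for
the trace form. Then $\sum_tu_tu_t^*=1$, and
$\sum_tyu_t\otimes u_t^*=\sum_tu_t\otimes u_t^*y$ for $y\in L$. Choose
$\lambda\in\Oo_L$ with $\tr_{L/F}(\lambda)=1$. Define
$c:V\otimes D\to V$ and $s:V\to V\otimes D$ by
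\[
c(v\otimes y)=vy,\qquad
s(v)=\sum_{j=0}^{d-1}\sum_t v\varpi^j\lambda u_t\otimes u_t^*\varpi^{-j}.
\]
Both maps commute with $A$, and $c$ is $D$-linear. The map $s$ commutes
with right multiplication by $L$, by the identity above, and by $\varpi$,
because $\varpi^d\in F$. So it is $D$-linear too. We have
$cs(v)=v\tr_{L/F}(\lambda)=v$, as well as
$s(\La_k)\subseteq\La_k^\sharp$ and $c(\La_k^\sharp)\subseteq\La_k$. Thus
$\ee=sc$ is an idempotent of $\fA(\La^\sharp)$ commuting with $A$, and
$s$ is an $A$-linear isomorphism from $(V,\La)$ to
$(\ee(V\otimes D),\ee\La^\sharp)$.
\end{proof}

\begin{theo}\label{res}
One has $\wt H_i\cap A=H_i$ and
$I(\wt\theta_1,\wt\theta_2)\cap A^\times=I(\theta_1,\theta_2)$.
\end{theo}

\begin{proof}
The first equality follows from Lemma \ref{lattices}, and one inclusion
in the second is case (a) of Proposition \ref{up}. Conversely, suppose
that $g\in A^\times$ intertwines $\wt\theta_1$ and $\wt\theta_2$. By case
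(b), it intertwines $\theta_1^\sharp$ and $\theta_2^\sharp$. The
idempotent $\ee$ of Lemma \ref{summand} commutes with $g$, $\beta_1$ and
$\beta_2$. So $g\ee$ intertwines the restrictions of the
$\theta_i^\sharp$ to the corner $\ee A^\sharp\ee\simeq A$. By Fact
\ref{Fcorner}, these restrictions are the $\theta_i$.
\end{proof}

\section{Common realizations}

In this section we prove Theorem \ref{common}.

\subsection{}
For $\theta\in\Cc(\La,m,\beta)$, write $\theta^*$ for its transfer to
$\La^*=\wt\La^\dagger$. This is a strict lattice sequence in a split
algebra containing $A$. Proposition \ref{sum} and Theorem \ref{res} give
\begin{equation}\label{star}
H_i^*\cap A=H_i,\qquad
I(\theta_1^*,\theta_2^*)\cap A^\times=I(\theta_1,\theta_2).
\end{equation}
In particular, \emph{endo-equivalent ps-characters satisfy the hypothesis
of Theorem \ref{BH}}. So Definition \ref{endo} is equivalent to that of
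\cite[8.6]{BH1}, and $\approx$ is an equivalence relation by
\cite[8.10]{BH1}.

\begin{prop}\label{rigid}
Let $[\La,n,m,\beta_i]$, $i=1,2$, be simple strata in $A$, and suppose
that the characters $\theta_i\in\Cc(\La,m,\beta_i)$ agree. Then
$H_1=H_2$, $\theta_1=\theta_2$ and
$\Cc(\La,m,\beta_1)=\Cc(\La,m,\beta_2)$.
\end{prop}

\begin{proof}
By \eqref{star}, the characters $\theta_1^*$ and $\theta_2^*$ agree. By
Theorem \ref{BK}(2), we have $\theta_2^*=(\theta_1^*)^u$ for some
$u\in U(\La^*)$. This $u$ then intertwines $\theta_1^*$ with itself, so
it normalizes $\theta_1^*$ by Theorem \ref{BK}(1). Hence $H_1^*=H_2^*$
and $\theta_1^*=\theta_2^*$. By \eqref{star} we get $H_1=H_2$, and so
$\theta_1=\theta_2$.

Let $\vartheta_1\in\Cc(\La,m,\beta_1)$. By Theorem \ref{BK}(3) and the
bijectivity of transfer, $\vartheta_1^*=\vartheta_2^*$ for some
$\vartheta_2\in\Cc(\La,m,\beta_2)$. By \eqref{star}, the characters
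$\vartheta_1$ and $\vartheta_2$ agree, so they are equal. The opposite
inclusion follows by symmetry.
\end{proof}

\subsection{}
We need two lemmas. The first is Theorem \ref{common} in the smallest
split realization.

\begin{lemm}\label{small}
Let $(\Theta_i,k,\beta_i)$, $i=1,2$, be endo-equivalent, and let
$\La_0=\La(E_1)$. There is an $F$-embedding $\rho:E_2\to\End_F(E_1)$ such
that $\La_0$ is $\rho(E_2)$-pure, $\rho(K_2)=K_1$, and
$\Theta_2(\La_0,k,\rho)=\Theta_1(\La_0,k,\mathrm{id})$.
\end{lemm}

\begin{proof}
By Theorem \ref{BH}, the fields $E_1$ and $E_2$ have the same
ramification index and residue degree. So there is an $F$-linear
isomorphism $E_2\to E_1$ taking $\La(E_2)$ to $\La_0$. It defines an
embedding $\rho$ for which $\La_0$ is pure. By Theorems \ref{BH} and
\ref{BK}(2), we may conjugate $\rho$ by an element of $U(\La_0)$ so that
$\Theta_2(\La_0,k,\rho)$ equals $\theta=\Theta_1(\La_0,k,\mathrm{id})$.

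Let $S$ be the normalizer of $\theta$ in $U(\La_0)$. Each of the fields
$E_1$ and $\rho(E_2)$ is its own centralizer. Fact \ref{Fint} therefore
shows that $\mu_{E_1}$ and $\rho(\mu_{E_2})$ are both complements in $S$
to the normal pro-$p$ subgroup $S\cap U_1(\La_0)$. By the
Schur--Zassenhaus theorem they are conjugate in $S$. After conjugating
$\rho$ by an element of $S$, which does not change $\theta$, we get
$\rho(K_2)=K_1$.
\end{proof}

The second lemma allows us to pass to a corner. We write $B_i$ and
$\fB_i$ for the centralizers of $\beta_i$ in $A$ and $\fA(\La)$.

\begin{lemm}\label{idem}
Let $\theta\in\Cc(\La,m,\beta_1)\cap\Cc(\La,m,\beta_2)$, and let $\ee$ be
an idempotent of $\fB_1$. There is $w\in U(\La)\cap I(\theta,\theta)$,
commuting with $E_1\cap E_2$, such that $w^{-1}\beta_2w$ commutes with
$\ee$.
\end{lemm}

\begin{proof}
Write $I(\theta,\theta)=(1+\fm)B_2^\times(1+\fm)$ as in Fact \ref{Fint},
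and let $\fS$ be the $\Oo_F$-algebra $\fB_2+\fm$. As
$1+\fm\subseteq U(\La)$, we have
$I(\theta,\theta)\cap\fA(\La)\subseteq\fS$.

Let $\varpi_F$ be a uniformizer of $F$. The element
\[
\ee+\varpi_F(1-\ee)=\varpi_F+(1-\varpi_F)\ee
\]
lies in $B_1^\times\cap\fA(\La)$. It therefore intertwines $\theta$, and
so lies in $\fS$. Hence $\ee\in\fS$. In particular, $\ee$ is congruent
modulo $\fP_1(\La)$ to an element of $\fB_2$. Since idempotents lift
modulo the topologically nilpotent ideal $\fB_2\cap\fP_1(\La)$, we can
take this element to be an idempotent $\ee_2$. Put
\[
w=\ee_2\ee+(1-\ee_2)(1-\ee).
\]
Then $w\in\fS\cap U_1(\La)$ and $w\ee=\ee_2w$. So $\ee=w^{-1}\ee_2w$
commutes with $w^{-1}\beta_2w$. Both $\ee$ and $\ee_2$ commute with
$E_1\cap E_2$, hence so does $w$. Finally, write $w=b+y$ with $b\in\fB_2$
and $y\in\fm$. Then $b\equiv1$ modulo $\fP_1(\La)$, so
$b\in\fB_2^\times$, and $w=b(1+b^{-1}y)$ lies in $I(\theta,\theta)$.
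\end{proof}

\subsection{}
We now prove Theorem \ref{common}. Identify $E_1$ with its image under
$\ph_1$, and put $a=e_{\beta_1}(\La)$. A lattice sequence over a local
field is split by a basis. So there is an $E_1$-linear isomorphism
$V\simeq E_1^l$ which takes $\wt\La$ to a sequence of the form
\[
(a\La_0+b_1)\oplus\dots\oplus(a\La_0+b_l),\qquad \La_0=\La(E_1).
\]
It embeds $\End_F(E_1)$ diagonally in $\wt A$, extending $\ph_1$.
Composing with the map $\rho$ of Lemma \ref{small}, we get an embedding
$\rho:E_2\to\wt A$ with $\rho(K_2)=K_1$. By Theorem \ref{BH}, the stratum
$[\wt\La,n,m,\rho(\beta_2)]$ realizes $(k,\beta_2)$ with the same
integers $n$ and $m$.

The characters $\Theta_1(\wt\La,m,\ph_1)$ and $\Theta_2(\wt\La,m,\rho)$
agree, by Proposition \ref{sum}. Their transfers to $A^\sharp$ agree, by
case (b) of Proposition \ref{up}. By Proposition \ref{rigid} these
transfers are equal:
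\[
\Theta_1(\La^\sharp,m,\ph_1)=\Theta_2(\La^\sharp,m,\rho).
\]

Apply Lemma \ref{idem} to this character and to the idempotent $\ee$ of
Lemma \ref{summand}, and put $\rho'=w^{-1}\rho w$. Then $\La^\sharp$ is
$\rho'(E_2)$-pure, $\rho'(E_2)$ commutes with $\ee$, and
$\rho'(K_2)=K_1$. As $w$ intertwines the character with itself,
$\Theta_2(\La^\sharp,m,\rho')$ agrees with
$\Theta_1(\La^\sharp,m,\ph_1)$.

Define $\ph:E_2\to\ee A^\sharp\ee\simeq A$ by $\ph(x)=\rho'(x)\ee$. Then
$\La$ is $\ph(E_2)$-pure and $\ph(K_2)=K_1$. By Fact \ref{Fcorner}, the
restrictions of the two characters to this corner are
$\Theta_2(\La,m,\ph)$ and $\Theta_1(\La,m,\ph_1)$, which therefore agree.
Proposition \ref{rigid} completes the proof of Theorem \ref{common}.
\qed

\section{Endo-equivalence of simple characters}

In this section we deduce Theorems \ref{main}, \ref{pres} and \ref{iic}.

\subsection{}
The embedding type enters only through the following form of the
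Skolem--Noether theorem.

\begin{prop}\label{SN}
Let $\ph,\ph':E\to A$ be $F$-embeddings of a finite extension $E/F$.
Suppose that $\La$ is pure for $\ph(E)$ and $\ph'(E)$, and that these
fields have the same embedding type. Then $\ph'=u\ph u^{-1}$ for some
$u\in\fK(\La)$.
\end{prop}

\begin{proof}
After conjugating $\ph'$ by an element of $\fK(\La)$, we may assume that
$\ph'=\ph\circ\sigma$ on $E^\diamond$, for some
$\sigma\in\Gal(E^\diamond/F)$. Take $L$ and $\varpi$ as in paragraph
\ref{three}, and let $r$ be the period of $\La$ over $\Oo_D$. Extend
$\ph$ and $\ph'$ to maps from $E\otimes L$ to $A\otimes L=\End_L(V)$.

The minimal idempotents $\eps$ of $E\otimes L$ lie in
$\Oo_{E^\diamond}\otimes\Oo_L$, and correspond to the $F$-embeddings of
$E^\diamond$ in $L$. Since $\Gamma$ is abelian, $\sigma$ permutes them in
the same way as some element of $\Gamma$, that is, as conjugation by some
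power of $\varpi$. So there is an integer $t$ such that
\[
\bigl(\ph(\eps)\La_k\bigr)\varpi^t=\ph'(\eps)\La_{k+tr}
\qquad\text{for all $\eps$ and $k$}.
\]
Now $k\mapsto\ph(\eps)\La_k$ and $k\mapsto\ph'(\eps)\La_{k+tr}$ are
lattice sequences over the local field $\eps(E\otimes L)$, acting through
$\ph$ and $\ph'$ respectively. They have the same period and, by the
formula above, their successive quotients have the same orders. They are
therefore isomorphic. Summing over $\eps$, we get
$z\in(A\otimes L)^\times$ with $z\La_k=\La_{k+tr}$ for all $k$ and
$\ph'=z\ph z^{-1}$.

Let $\fB$ be the centralizer of $\ph(E)$ in $\fA(\La)$, and consider the
right $\fB$-module
\[
\fM=\{y\in\fP_{tr}(\La)\mid y\ph(x)=\ph'(x)y\text{ for all }x\in E\}.
\]
By Lemma \ref{lattices} in case (a), $\fP_k(\La)\otimes\Oo_L$ is the set
of $L$-linear maps taking each $\La_j$ into $\La_{j+k}$. It follows that
$\fM\otimes\Oo_L=z(\fB\otimes\Oo_L)$. Thus $\fM^d\simeq\fB^d$ as
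$\fB$-modules, and the Krull--Schmidt theorem gives $\fM=u\fB$ for some
$u\in\fM$. Then $u$ and $z$ generate the same
$\fB\otimes\Oo_L$-module, so $u\in z(\fB\otimes\Oo_L)^\times$. Hence
$u\in\fK(\La)$ and $\ph'=u\ph u^{-1}$.
\end{proof}

\subsection{}
We can now conclude.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\ph:E_2\to A$ be given by Theorem \ref{common}. As
$\ph(K_2)=\ph_1(K_1)$, the field $\ph(E_2)$ has the same embedding type
as $\ph_1(E_1)$, and hence as $\ph_2(E_2)$. By Proposition \ref{SN}, we
have $\ph=u\ph_2u^{-1}$ for some $u\in\fK(\La)$. Assertions (1) and (2)
are now part of Theorem \ref{common}. Assertion (3) is the equality
\[
\theta_1^u=\Theta_2(\La,m,\ph)^u=\Theta_2(\La,m,\ph_2)=\theta_2.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{pres}]
Theorem \ref{common} gives $\ph:E_2\to A$ with
$\Theta_1(\La,m_1,\ph_1)=\Theta_2(\La,m_1,\ph)$. By the usual
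Skolem--Noether theorem, $\ph_2=g^{-1}\ph g$ for some $g\in A^\times$.
Then $\Theta_1(\La,m_1,\ph_1)^g=\Theta_2(g^{-1}\La,m_1,\ph_2)$, and this
character agrees with $\Theta_2(\La,m_2,\ph_2)$ by Fact \ref{Fagree}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iic}]
By \eqref{star}, the characters $\theta_1^*$ and $\theta_2^*$ intertwine.
By Theorem \ref{BK}(2), the fields $E_1$ and $E_2$ have the same
ramification index and the same degree. In particular
$k=\lfloor m/e_{\beta_i}(\La)\rfloor$ does not depend on $i$. The
ps-characters defined by $\theta_1$ and $\theta_2$ are thus
endo-equivalent, and Theorem \ref{main} applies.
\end{proof}

\end{document}
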